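# Bi-Lipschitz invariance of tangent cones from a single inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sampaio proved that bi-Lipschitz homeomorphic subanalytic germs have bi-Lipschitz homeomorphic tangent cones. We give a short direct proof. The statement "$f$ is bi-Lipschitz with inverse $g$" is equivalent to one two-sided inequality in which $f$ and $g$ are never composed, and this inequality passes to the tangent cones pointwise. The proof uses no Lipschitz extension, no change of ambient space, no Arzelà–Ascoli theorem and no curve selection. It gives a homeomorphism of the whole cones, with the original constants.

## 1. Introduction

All sets carry the Euclidean distance, and base points are translated to the origin. For $0\in X\subset\mathbb R^n$, the *tangent cone* of $X$ at $0$ is

$$C(X)=\{v\in\mathbb R^n:\ x_i/t_i\to v\ \text{ for some } x_i\in X \text{ and } t_i>0 \text{ with } t_i\to0\}.$$

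**Theorem.** *Let $X\subset\mathbb R^n$ and $Y\subset\mathbb R^m$ be subanalytic sets containing $0$. Let $f:U\to V$ be a bijection between neighbourhoods of $0$ in $X$ and in $Y$, with $f(0)=0$. Suppose that, for some constants $0<a\le b$,*

$$a|x-x'|\le |f(x)-f(x')|\le b|x-x'|\qquad(x,x'\in U).\tag{1}$$

*Then there is a bijection $F:C(X)\to C(Y)$ with $F(0)=0$ and*

$$a|v-v'|\le |F(v)-F(v')|\le b|v-v'|\qquad(v,v'\in C(X)).\tag{2}$$

The map $f$ is not assumed to be subanalytic. This statement contains the main theorem of Sampaio [9]. The minor differences of convention are dealt with in Remark 1.

### Previous work

For subanalytic $f$, the result is due to Bernig and Lytchak [1]; see also Birbrair, Fernandes and Neumann [3]. Sampaio [9] removed that assumption. Koike and Paunescu [8] extended his theorem to sets with their sequence selection property (SSP). Sampaio and da Silva [10] treated sets with a unique tangent cone and showed that these are exactly the SSP sets. The form above, global and with the same constants, is Theorem 3.11 in the survey of Fernandes and Sampaio [4].

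The proofs in [4], [8] and [9] follow one plan. The shortest written version I know is [8, §3].

1. Show by curve selection that tangent vectors are attained at every small scale. (In [8] this is quoted as known.)
2. Extend $f$ and $f^{-1}$ to Lipschitz maps of the ambient spaces.
3. Combine the extensions, by two shears, into a bi-Lipschitz homeomorphism $\varphi$ of $\mathbb R^{n+m}$.
4. Apply the Arzelà–Ascoli theorem to the maps $k\varphi(\cdot/k)$ and $k\varphi^{-1}(\cdot/k)$.
5. Check that the two limits are mutually inverse. (In [8] this is implicit.)
6. Check that each limit sends one tangent cone into the other.

### What is new

The contribution is the proof, not the statement. We keep Sampaio's idea of rescaling and using compactness, but we work directly on the two cones. We replace steps 2–6 by passing to a pointwise limit in

$$a|x-g(y)|\le |f(x)-y|\le b|x-g(y)|,\qquad g=f^{-1}.$$

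Any two maps satisfying this inequality are mutually inverse and bi-Lipschitz. So the approximating maps need not be invertible, Lipschitz or even continuous, and there is nothing to extend.

The device of comparing $d(x,g(y))$ with $d(f(x),y)$ is borrowed from the Kalton–Ostrovskii formula for the Gromov–Hausdorff distance [5]. The conclusion of step 1 is known, but we prove it too, by a standard finiteness argument in place of curve selection.

## 2. The proof

We quote two classical facts.

* **Finiteness.** A bounded subanalytic subset of $\mathbb R^N$ has finitely many connected components [2, §§2–3].
* **Tychonoff's theorem.** A product of compact spaces is compact. Hence every sequence in it has a *cluster point*: a point each of whose neighbourhoods contains the $k$-th term for infinitely many $k$.

Throughout, $k$ runs over the positive integers.

**Lemma.** *If $X$ is subanalytic, $0\in X$ and $v\in C(X)$, then there are points $x_k\in X$ with $kx_k\to v$.*

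*Proof.* Fix $\varepsilon>0$. The set

$$\{(x,t)\in X\times(0,1):\ |x-tv|<\varepsilon t\}$$

is bounded and subanalytic. By finiteness, its projection to the $t$-axis is a finite union of points and intervals. Since $v\in C(X)$, this projection accumulates at $0$, so it contains an interval $(0,\delta)$. Taking $t=1/k$ gives $\operatorname{dist}(v,kX)<\varepsilon$ for all $k>1/\delta$. Thus $\operatorname{dist}(v,kX)\to0$, which is the assertion. ∎

Since $x_k\to0$, we can place all the $x_k$ in any given neighbourhood of $0$, by replacing finitely many of them with $0$.

**Proof of the Theorem.** Let $g=f^{-1}$. Putting $x'=g(y)$ in (1) gives

$$a|x-g(y)|\le |f(x)-y|\le b|x-g(y)|\qquad(x\in U,\ y\in V).\tag{3}$$

For each $v\in C(X)$ and each $w\in C(Y)$, use the Lemma to choose $x_k(v)\in U$ and $y_k(w)\in V$ with $kx_k(v)\to v$ and $ky_k(w)\to w$. Set

$$F_k(v)=k\,f(x_k(v)),\qquad G_k(w)=k\,g(y_k(w)).$$

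By (1), $|F_k(v)|\le b|kx_k(v)|$ and $|G_k(w)|\le a^{-1}|ky_k(w)|$. So for fixed $v$ and $w$ these sequences are bounded, and $F_k(0)\to0$. The pairs $(F_k,G_k)$ therefore lie in a product of closed Euclidean balls, one for each $v$ and one for each $w$. By Tychonoff's theorem they have a cluster point $(F,G)$, and $F(0)=0$.

Fix $v\in C(X)$ and $w\in C(Y)$. Looking at these two coordinates only, we have

$$(F_k(v),G_k(w))\to(F(v),G(w))$$

along some subsequence, which may depend on $(v,w)$. By the definition of the tangent cone, $F(v)\in C(Y)$ and $G(w)\in C(X)$. Now put $x=x_k(v)$ and $y=y_k(w)$ in (3), multiply by $k$, and pass to the limit along this subsequence:

$$a|v-G(w)|\le |F(v)-w|\le b|v-G(w)|\qquad(v\in C(X),\ w\in C(Y)).\tag{4}$$

Three substitutions in (4) finish the proof.

* Taking $w=F(v)$ gives $G(F(v))=v$.
* Taking $v=G(w)$ gives $F(G(w))=w$.
* Taking $w=F(v')$, so that $G(w)=v'$, gives (2). ∎

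## 3. Comparison with earlier arguments

| Task | Proofs in [4], [8], [9] | Section 2 |
|---|---|---|
| Attain a tangent vector at all scales | Curve selection and reparametrization, or quoted | Finiteness of components |
| Obtain maps with a common domain | Lipschitz extension theorem | Evaluate $f$ and $g$ at the chosen points |
| Make those maps invertible | Shears of $\mathbb R^{n+m}$ | Not needed |
| Obtain a limit | Arzelà–Ascoli, uniform convergence | Tychonoff, pointwise boundedness only |
| Show that cones go to cones | A separate Lipschitz estimate | The definition of the cone |
| Obtain the inverse and the bounds | Separate limit arguments | Substitution in (4) |

The proof in [9] also uses invariance of domain, to see that the image of a ball is open. The proof in [4] exhausts the ambient space by balls to obtain a global map. Neither step arises here.

Metric geometry offers another standard route. Uniformly bi-Lipschitz maps induce bi-Lipschitz maps of ultralimits (see [6, §2.4] for ultralimits), and one can identify the ultralimit of the pointed spaces $(kX,0)$ with $C(X)$. That route also rests on pointwise compactness. Written out in full, it requires constructing the limit spaces as quotients of spaces of sequences, checking that the induced maps are well defined and mutually inverse, and identifying the limit spaces with the cones. The last step needs the Lemma again. Section 2 needs none of these constructions.

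## 4. Remarks

**Remark 1 (conventions).** In [9], a tangent vector is a limit of $x_i/t_i$ with $x_i\in X\setminus\{0\}$, $x_i\to0$ and $t_i>0$. This gives the same nonzero vectors as our definition. It also gives the zero vector, by taking $t_i=|x_i|^{1/2}$, unless $0$ is isolated in $X$. In that case $0$ is isolated in $Y$ too, and both cones in the sense of [9] are empty.

If the base points lie only in the closures of $X$ and $Y$, adjoin them and set $f(0)=0$. The sets remain subanalytic, the cones in the sense of [9] are unchanged, and (1) persists by continuity.

**Remark 2 (a diagonal argument suffices).** Tychonoff's theorem is only a convenience. Choose countable dense subsets of $C(X)$ and $C(Y)$. By Bolzano–Weierstrass and the diagonal argument, $F_k$ and $G_k$ converge at every point of these subsets along one subsequence. By (1),

$$\limsup_k|F_k(v)-F_k(v')|\le b|v-v'|.$$

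Approximating $v$ by points $v'$ of the dense subset shows that $F_k(v)$ is Cauchy along that subsequence for every $v\in C(X)$. The same holds for $G_k$, with $a^{-1}$ in place of $b$. The pointwise limits serve as $(F,G)$.

**Remark 3 (other classes of sets).** Subanalyticity was used only in the Lemma, whose proof applies verbatim to sets definable in any o-minimal structure on the real field. More generally, the conclusion of the Lemma follows at once from the condition $\operatorname{dist}(tv,X)=o(t)$ as $t\to0^+$ for all $v\in C(X)$. This condition is SSP [8, §2]. So Section 2 also proves the invariance of tangent cones for SSP sets.

**Remark 4 (subsets and the ambient version).** The same map $F$ satisfies

$$F(C(A))=C(f(A))$$

for every $A\subset U$ containing $0$ such that the germs of $A$ and $f(A)$ at $0$ are subanalytic.

Indeed, let $v\in C(A)$. The Lemma gives $z_k\in A$ with $kz_k\to v$, and then

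$$|kf(z_k)-F_k(v)|\le b\,|kz_k-kx_k(v)|\to0.$$

So $F(v)$ is a subsequential limit of $kf(z_k)$, and hence lies in $C(f(A))$. By symmetry, $G(C(f(A)))\subset C(A)$. Since $G=F^{-1}$, equality follows.

For $X=Y=\mathbb R^n$, this gives a single bi-Lipschitz homeomorphism of $\mathbb R^n$ carrying every such $C(A)$ onto $C(f(A))$. This is the form used in [9] to reprove the invariance of the directional dimension [7].
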